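\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb H}
\newcommand{\HH}{\mathtt H_{n,\beta}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
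\newcommand{\bX}{\mathbf X}
\newcommand{\vac}{|0\rangle}
\newcommand{\lst}[1]{[\![#1]\!]}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Eigenvalue densities of random block tridiagonal matrices]{Eigenvalue Densities of Random Block Tridiagonal Matrices at All Parameter Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rider and Valk\'o introduced a family of random block tridiagonal matrices with block size $r$ and a real parameter $s$. For $\beta=1,2$ they found the joint eigenvalue density when $\beta s=2$, and when $r=2$ and $\beta s=4$. We compute the density for all $r$, all $s\ge0$ and $\beta=1,2,4$. The answer is an explicit convergent series, which terminates when $\beta s$ is an even integer. We also obtain closed forms in three families. For $\beta s=4$ and any $r$, the interaction is a sum over permutations and equipartitions. For $r=2$ and any even $\beta s$, it is produced from $1$ or from the Moore--Read Pfaffian by a power of a Calogero--Moser operator. For $r=2$, $\beta=1$ and any real $s$, the eigenvalues form one component of a two-component log-gas.
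\end{abstract}

\maketitle

\section{Introduction}

The tridiagonal form of a Gaussian orthogonal or unitary matrix has independent entries, as noticed by Trotter \cite{Tro}. By letting the parameters of these entries vary continuously, Dumitriu and Edelman \cite{DE} obtained, for each $\beta>0$, an $N\times N$ matrix model with eigenvalue density proportional to
\begin{equation}\label{GbE}
|\Delta(\lambda)|^\beta e^{-\frac\beta4\sum_i\lambda_i^2},\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j).
\end{equation}

Rider and Valk\'o \cite{RV} applied the same deformation to the block tridiagonal form of Bloemendal and Vir\'ag \cite{BV}. Their ensemble $\HH(r,s)$ consists of $n\times n$ arrays of independent $r\times r$ blocks. The diagonal blocks are Gaussian, and the $j$th off-diagonal block is the triangular square root of a Wishart matrix with parameters $(r,(r+s)(n-j))$; see Definition~\ref{def:H}. The entries are real, complex or quaternion for $\beta=1,2,4$.

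The main theorem of \cite{RV} gives the eigenvalue density for $\beta=1,2$ in two cases: $\beta s=2$ with any $r$, and $\beta s=4$ with $r=2$. Three directions are left open there. These are larger blocks beyond $\beta s=2$, the quaternion model, and $r=2$ with larger even $\beta s$, where the Pfaffian formula was observed to fail at $\beta s=6$. We know of no later progress on these questions. The present paper treats all three, as well as real values of $s$.

Throughout we put
\[
N=rn,\qquad k=\beta s/2,\qquad \lst N=\{1,\dots,N\},\qquad [r]_m=\prod_{j=0}^{m-1}\Big(r+\frac{2j}\beta\Big),
\]
and $c(\sigma)$ is the number of cycles of a permutation $\sigma$. Let $V$ be the $N\times n$ matrix $(\lambda_i^{j-1})$, and for distinct $\lambda_i$ set
\[
\tau=\det(V^{\mathsf T}V),\qquad R=I-V(V^{\mathsf T}V)^{-1}V^{\mathsf T}.
\]

The general formula involves the following weights. Given a word $w\in\lst N^d$, let $m_i(w)$ be the number of occurrences of the letter $i$. Take $2d$ slots $1,\bar1,\dots,d,\bar d$, where $p$ and $\bar p$ both carry the letter $w_p$. Let $\fe$ be the matching with pairs $\{p,\bar p\}$. For $\sigma\in S_d$, let $\fs$ be the matching with pairs $\{\bar p,\sigma(p)\}$. Write $L(\cdot,\cdot)$ for the number of loops in the union of two matchings, and define
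\begin{equation}\label{Wdef}
W(w,\sigma)=\sum_{\fm}\omega_\beta\,r^{L(\fm,\fs)}.
\end{equation}
The sum runs over the perfect matchings $\fm$ of the slots that pair only equal letters, and
\[
\omega_1=1,\qquad \omega_2=\mathbf 1(\text{each pair of $\fm$ has exactly one bar}),\qquad
\omega_4=(-2)^{L(\fm,\fs)+L(\fm,\fe)-c(\sigma)-d}.
\]

Our first result covers the whole parameter range.

\begin{Theorem}\label{thm:main}
Let $\beta\in\{1,2,4\}$, $r,n\ge1$ and $s\ge0$. The symmetrized joint eigenvalue density of $\HH(r,s)$ is
\begin{equation}\label{density}
\frac1Z\,|\Delta(\lambda)|^\beta F_k(\lambda)\,e^{-\frac\beta4\sum_{i=1}^N\lambda_i^2},
\end{equation}
where
\begin{equation}\label{series}
F_k(\lambda)=\tau^{rk}\sum_{d=0}^\infty\frac1{d!}\sum_{w\in\lst N^d}\sum_{\sigma\in S_d}
\frac{(-k)^{c(\sigma)}\,W(w,\sigma)}{\prod_{i=1}^N[r]_{m_i(w)}}\prod_{p=1}^dR_{w_p,w_{\sigma(p)}}
\end{equation}
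and
\begin{equation}\label{Z}
Z=N!\,(2\pi)^{\frac N2}\Big(\frac2\beta\Big)^{\frac N2+\frac\beta4N(N-1)+\frac k2N(n-1)}
\prod_{q=1}^N\frac{\Gamma\big(\frac{\beta q}2+k\lceil\frac qr\rceil\big)\,\Gamma\big(\frac{\beta r}2\big)}{\Gamma\big(\frac\beta2\big)\,\Gamma\big(\frac{\beta r}2+k\big)}.
\end{equation}
The sum over $d$ converges absolutely and uniformly in $\lambda$. If $\beta s$ is an even integer, the terms with $d>kN$ vanish and $F_k$ is a polynomial.
\end{Theorem}

The series \eqref{series} is exact but large. Most of our work goes into showing that $F_k$ has a far simpler form in three infinite families.

Let $\cP_{r,n}$ be the set of ordered partitions $(\cA_1,\dots,\cA_r)$ of $\lst N$ into sets of size $n$. Let $\Delta(\cA)$ be the Vandermonde determinant of the $\lambda_i$ with $i\in\cA$. Define the differential operator
\begin{equation}\label{Idef}
\cI_g=\sum_{\fp}\ \prod_{\{i,j\}\in\fp}\frac{g(g-1)}{(\lambda_i-\lambda_j)^2}\prod_{l\text{ unmatched}}\frac\partial{\partial\lambda_l},
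\end{equation}
where $\fp$ runs over all partial matchings of $\lst N$, including the empty one and the perfect ones. All Pfaffians below are of skew-symmetric matrices, so only off-diagonal entries are displayed.

\begin{Theorem}\label{thm:closed}
Let $\beta\in\{1,2,4\}$.
\begin{itemize}
\item[(a)] For any $r$, the cases $\beta s=2$ and $\beta s=4$ are given by
\begin{align}
F_1&=r^{-N}\sum_{\cP_{r,n}}\prod_{a=1}^r\Delta(\cA_a)^2,\label{F1}\\
F_2&=[r]_2^{-N}\sum_{\sigma\in S_N}\Big(1+\frac2\beta\Big)^{c(\sigma)}\sum_{\cP_{r,n}}\prod_{a=1}^r\prod_{\substack{i,j\in\cA_a\\ i<j}}
(\lambda_i-\lambda_j)(\lambda_i-\lambda_{\sigma j})(\lambda_{\sigma i}-\lambda_j)(\lambda_{\sigma i}-\lambda_{\sigma j}).\label{F2}
\end{align}
\item[(b)] For $r=2$ and any even integer $\beta s=2k$, write $k=2\ell+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then
\begin{equation}\label{Fr2}
F_k=\frac{2^{-nk}}{\prod_{j=1}^\ell(\beta+2j-1)^{2n}}\ \Delta(\lambda)^k\ \big(\cI_{\beta+k}\big)^{\ell}\Big[\Pf\Big(\frac1{\lambda_i-\lambda_j}\Big)^{\varepsilon}\Big].
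\end{equation}
\item[(c)] For $r=2$, $\beta=1$, any real $s\ge0$ and distinct $\lambda_i$,
\begin{equation}\label{gas}
F_{s/2}=\frac{|\Delta(\lambda)|^{s+1}}{2^{n(s+1)}\pi^{2n}\,n!}\int_{\CC^n}
\frac{|\Delta(\zeta)|^2\prod_{a,b=1}^n|\zeta_a-\bar\zeta_b|^{s+1}}{\prod_{i=1}^{2n}\prod_{a=1}^n|\lambda_i-\zeta_a|^{s+2}}\prod_{a=1}^nd^2\zeta_a .
\end{equation}
\end{itemize}
\end{Theorem}

For $\beta=1,2$, formula \eqref{F1} and the cases $k=1,2$ of \eqref{Fr2} make up the theorem of \cite{RV}. Indeed, $\cI_g1$ is a multiple of the Hafnian of $(\lambda_i-\lambda_j)^{-2}$, which is the square of the Pfaffian. Formula \eqref{Fr2} also explains why the pattern stops at $\beta s=6$: this is the first value at which the derivatives in $\cI_g$ act on something nonconstant. For instance, with $n=2$ and $P=\Delta(\lambda)\Pf\big(\frac1{\lambda_i-\lambda_j}\big)$ it gives
\[
F_3=\frac{\beta+4}{64(\beta+1)^3}\Big((\beta+1)(\beta+4)P^3+6\Delta(\lambda)^2\Big).
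\]
By \eqref{gas}, the real model with $r=2$ is the marginal of a gas with $2n$ charges on the line and $n$ charges in the plane, the latter also interacting with their mirror images.

We do not obtain a closed form for every parameter. For $r\ge3$ and $\beta s\notin\{0,2,4\}$ we have only the series. The same is true for $r=2$, $\beta=2,4$ when $\beta s$ is not an even integer, although Remark~\ref{rem:newton} then gives a series whose terms come from \eqref{Fr2}.

Several ingredients and related formulas are known. The reduction of the density to a determinant moment is due to \cite{RV}. The series combines a classical expansion of powers of determinants (see \cite{VJ}) with Wick's formula, whose quaternion version we take from \cite{BP}. The polynomial \eqref{F1} is the Read--Rezayi state \cite{RRz} in the form found in \cite{CGT}, and higher clustering polynomials are studied in \cite{ERS}. The operator $\cI_g$ is the top quantum integral of the rational Calogero--Moser system \cite{OS}, a fact we will not need.

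The idea behind \eqref{Fr2} comes from conformal field theory. We identify $F_k/\Delta^k$ with a correlation function in the coset $\mathfrak{so}(k)_m\times\mathfrak{so}(k)_1/\mathfrak{so}(k)_{m+1}$. Such cosets are principal $W$-algebras \cite{ACL,CL}, and the relevant generator has a Miura formula due to Lukyanov and Fateev \cite{LF}. We prove the version we need directly, by adapting the cohomological argument of \cite{dBT,KW}. For $k=3$ the generator is the $N=1$ supercurrent, whose correlators were computed in another form by Simon \cite{Sim}.

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:bias} reduces the density to a determinant moment and proves a Pfaffian identity. Theorem~\ref{thm:main} is completed in Section~\ref{sec:general}. The three parts of Theorem~\ref{thm:closed} are proved in Sections~\ref{sec:four}, \ref{sec:even} and~\ref{sec:real}.

\section{Preliminaries}\label{sec:prelim}

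\subsection{Determinants over $\FF$}

Let $\FF=\R\subset\CC\subset\QQ$ for $\beta=1,2,4$, and let $\dag$ denote the conjugate transpose. A quaternion $q$ is represented in the usual way by a $2\times2$ complex matrix $\widehat q$. Doing this entrywise turns a square matrix $A$ over $\FF$ into a complex matrix $\widehat A$ of twice the size, with $\det\widehat A\ge0$. We set
\[
|{\det A}|=(\det\widehat A)^{1/2}.
\]
This has its usual meaning for real and complex $A$. It is multiplicative, invariant under $\dag$, and equal to $1$ on unitary matrices. For a triangular matrix it is the product of the moduli of the diagonal entries, and for a Hermitian matrix it is the product of the moduli of the eigenvalues.

\subsection{Random block matrices}

An $\FF N(0,1)$ variable has $\beta$ independent real Gaussian components of mean $0$ and variance $1/\beta$. If $x\in\FF^q$ has i.i.d.\ $\FF N(0,1)$ entries, then $|x|\sim\beta^{-1/2}\chi_{\beta q}$, and
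\begin{equation}\label{chi}
E|x|^{2t}=\Big(\frac2\beta\Big)^t\frac{\Gamma(\beta q/2+t)}{\Gamma(\beta q/2)}.
\end{equation}
In particular $E|x|^{2m}=[r]_m$ when $q=r$. The Gaussian ensemble G$\FF$E$(N)$ is the law on $N\times N$ Hermitian matrices over $\FF$ with density proportional to $e^{-\frac\beta4\Tr H^2}$. Its eigenvalues have density proportional to \eqref{GbE}, and its eigenvector matrix can be taken Haar distributed and independent of them \cite{For}.

\begin{Definition}\label{def:H}
$\HH(r,s)$ is the law of the Hermitian block tridiagonal matrix with independent diagonal blocks $\mathbf A_1,\dots,\mathbf A_n$ and upper off-diagonal blocks $\mathbf B_1,\dots,\mathbf B_{n-1}$, distributed as follows. Each $\mathbf A_j$ is G$\FF$E$(r)$. Each $\mathbf B_j$ is lower triangular with independent entries, which are $\FF N(0,1)$ below the diagonal and $\beta^{-1/2}\chi_{\beta((r+s)(n-j)+1-i)}$ in position $(i,i)$.
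\end{Definition}

We use the following result of \cite{BV}, valid for all three values of $\beta$. If $\mathbf H$ is G$\FF$E$(N)$, there is a unitary matrix $\mathbf O=I_r\oplus\widetilde{\mathbf O}$ such that $\mathbf O^\dag\mathbf H\mathbf O$ has law $\HH(r,0)$. One obtains it by applying Gram--Schmidt to the off-diagonal part of the first $r$ rows and then iterating.

\section{The density via biasing}\label{sec:bias}

\subsection{Reduction to a determinant moment}

For an $N\times r$ matrix $\bX$ and $\Lambda=\operatorname{diag}(\lambda)$, let
\[
\bM(\lambda,\bX)=[\bX,\Lambda\bX,\dots,\Lambda^{n-1}\bX].
\]
From now on $\bX$ has i.i.d.\ $\FF N(0,1)$ entries and rows $x_i^\dag$, and $\mathbf u$ is the matrix with rows $u_i^\dag$, where $u_i=x_i/|x_i|$. The $u_i$ are uniform on the unit sphere of $\FF^r$ and independent of the $|x_i|$. We \emph{define}
\begin{equation}\label{Fdef}
F_k(\lambda)=E|{\det\bM(\lambda,\mathbf u)}|^{2k}=\frac{E|{\det\bM(\lambda,\bX)}|^{2k}}{(E|x_1|^{2k})^N}.
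\end{equation}
The later sections show that this function is given by the formulas in the introduction. The next proof is that of \cite{RV}, arranged so that it applies to quaternions.

\begin{Proposition}\label{prop:bias}
With $F_k$ as in \eqref{Fdef}, the eigenvalue density of $\HH(r,s)$ is \eqref{density}, and $Z$ is given by \eqref{Z}.
\end{Proposition}

\begin{proof}
Comparing $\chi$ densities shows that $\HH(r,s)$ is $\HH(r,0)$ biased by $D^{2k}$, where $D=\prod_j|{\det\mathbf B_j}|^{n-j}$.

Realize $\HH(r,0)$ as $\mathbf T=\mathbf O^\dag\mathbf H\mathbf O$, with $\mathbf H=U\Lambda U^\dag$. Let $\mathbf E$ consist of the first $r$ columns of $I_N$. The matrix $[\mathbf E,\mathbf T\mathbf E,\dots,\mathbf T^{n-1}\mathbf E]$ is block upper triangular with diagonal blocks $\mathbf B_{j-1}^\dag\cdots\mathbf B_1^\dag$. Since $\mathbf O\mathbf E=\mathbf E$, it also equals $\mathbf O^\dag U\,\bM(\lambda,\mathbf Y)$, where $\mathbf Y=U^\dag\mathbf E$. Hence $D=|{\det\bM(\lambda,\mathbf Y)}|$, and $\mathbf Y$ is a uniform orthonormal $r$-frame independent of $\lambda$.

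By Gram--Schmidt, $\bX$ has the law of $\mathbf Y\mathbf S$. Here $\mathbf S$ is an independent upper triangular $r\times r$ matrix, with independent diagonal entries $\beta^{-1/2}\chi_{\beta(N+1-i)}$. Since $|{\det\bM(\lambda,\mathbf Y\mathbf S)}|=|{\det\bM(\lambda,\mathbf Y)}|\,|{\det\mathbf S}|^n$, we get
\[
E[D^{2k}\mid\lambda]=F_k(\lambda)\,\frac{(E|x_1|^{2k})^N}{E|{\det\mathbf S}|^{2kn}}.
\]
This proves \eqref{density}, with $Z=Z_0\,E[D^{2k}]\,E|{\det\mathbf S}|^{2kn}\,(E|x_1|^{2k})^{-N}$, where
\[
Z_0=N!\,(2\pi)^{\frac N2}\Big(\frac2\beta\Big)^{\frac N2+\frac\beta4N(N-1)}\prod_{q=1}^N\frac{\Gamma(\beta q/2)}{\Gamma(\beta/2)}
\]
is Mehta's integral of \eqref{GbE} \cite{For}. The diagonal entries of $\mathbf B_{n-1},\dots,\mathbf B_1,\mathbf S$ are the variables $\beta^{-1/2}\chi_{\beta q}$ with $1\le q\le N$. The $q$th of them is raised to the power $2k\lceil q/r\rceil$. Now \eqref{chi} gives \eqref{Z}.
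\end{proof}

\subsection{A Pfaffian representation}

The following identity is used for both \eqref{F2} and \eqref{Fr2}. When $a_j\in\CC^2\oplus0$ and $b_j\in0\oplus\CC^2$, it is a special case of a theorem of Ishikawa, Okada, Tagawa and Zeng \cite{IOTZ}. For two disjoint pairs of indices, put
\[
\Theta(\{i,j\},\{i',j'\})=(z_i-z_{i'})(z_i-z_{j'})(z_j-z_{i'})(z_j-z_{j'}).
\]

\begin{Lemma}\label{lem:pf}
For $1\le j\le 2n$, let $z_j\in\CC$ and let $a_j,b_j\in\CC^4$ be row vectors. Set $q_{ij}=\det(a_i,b_i,a_j,b_j)=q_{ji}$. Consider the $4n\times4n$ matrix whose rows $2j-1$ and $2j$ are $(a_j,z_ja_j,\dots,z_j^{n-1}a_j)$ and $(b_j,z_jb_j,\dots,z_j^{n-1}b_j)$. Its determinant equals
\begin{equation}\label{pf}
\sum_{\fp}\prod_{\{i,j\}\in\fp}q_{ij}\prod_{\{e,e'\}\subset\fp}\Theta(e,e')=\Delta(z)\Pf\Big(\frac{q_{ij}}{z_i-z_j}\Big),
\end{equation}
where $\fp$ runs over the perfect matchings of $\lst{2n}$.
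\end{Lemma}

\begin{proof}
The determinant and both sides of \eqref{pf} are symmetric under relabeling the indices $j$. The two sides of \eqref{pf} have the same term for the matching $\{1,2\},\{3,4\},\dots$, so they agree.

We compare the determinant with the left side by induction on $n$, the case $n=1$ being trivial. Both have degree at most $2n-2$ in $z_1$. So it suffices to check equality at the $2n-1$ points $z_1=z_j$, and by symmetry at $z_1=z_2$.

Both expressions are invariant under a common shift of the $z_j$; for the determinant this follows by column operations. So let $z_1=z_2=0$. The matrix is then block triangular, and its determinant is $q_{12}\prod_{j\ge3}z_j^2$ times the determinant built from the indices $3,\dots,2n$. In the sum, only matchings containing $\{1,2\}$ survive, and they give the same factorization.
\end{proof}

\section{Evaluating the general moment}\label{sec:general}

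\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bias}, it remains to show that \eqref{Fdef} is given by \eqref{series}.

Let $G=(u_i^\dag u_j)$, and write $\circ$ for the entrywise product. Multiplying $\bM(\lambda,\mathbf u)$ on the right by $(V^{\mathsf T}V)^{-1/2}\otimes I_r$ gives a matrix $\bM'$ with
\[
\bM'\bM'^\dag=G\circ(I-R)=I-G\circ R,
\]
since $G_{ii}=1$. The matrices $R$ and $I-R$ are real and positive semidefinite, so $G\circ R$ and $G\circ(I-R)$ are positive semidefinite. The eigenvalues $\mu_i$ of $G\circ R$ therefore lie in $[0,1]$, and
\begin{equation}\label{contraction}
|{\det\bM(\lambda,\mathbf u)}|^2=\tau^r\prod_{i=1}^N(1-\mu_i).
\end{equation}

Write $\prod_i(1-z\mu_i)^k=\sum_da_dz^d$. Then $|a_d|$ is at most the coefficient of $z^d$ in $\big(\sum_j|\binom kj|z^j\big)^N$. These coefficients are deterministic, independent of $\lambda$, and summable, because $k\ge0$. Thus $F_k=\tau^{rk}\sum_dEa_d$, with the stated convergence. If $k$ is an integer, then $a_d=0$ for $d>kN$, and $F_k=E(\det\widehat\bM)^k$ is a polynomial.

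Since $\sum_da_dz^d=\exp\big({-k}\sum_l\frac{z^l}l\re\Tr(G\circ R)^l\big)$, the exponential formula gives
\[
a_d=\frac1{d!}\sum_{w,\sigma}(-k)^{c(\sigma)}\prod_{p=1}^dR_{w_p,w_{\sigma(p)}}\prod_{(p_1\dots p_l)}\re\big(u_{w_{p_1}}^\dag u_{w_{p_2}}\cdot u_{w_{p_2}}^\dag u_{w_{p_3}}\cdots u_{w_{p_l}}^\dag u_{w_{p_1}}\big).
\]
The last product is over the cycles of $\sigma$. When $\beta=2$ we omit $\re$, as the traces are already real.

Replacing each $u_i$ by $x_i$ multiplies the expectation of this last product by $\prod_i[r]_{m_i(w)}$. We claim that the resulting Gaussian expectation is $W(w,\sigma)$.

Put the factor $x_{w_p}$ in slot $p$ and the factor $x_{w_p}^\dag$ in slot $\bar p$, so that the inner products join the slots according to $\fs$. The product is $\R$-linear in each slot. By Wick's formula its expectation is a sum over matchings $\fm$ of equal letters, where each pair of $\fm$ is given its own independent Gaussian vector. The coordinate index must be constant along each loop of $\fm\cup\fs$, which gives the factor $r^{L(\fm,\fs)}$. What is left is the same expectation with scalar Gaussians. For $\beta=1,2$ this is plainly $\omega_\beta$.

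For $\beta=4$ we use \cite[Theorem~3.1]{BP}. It concerns a product of real parts of $c$ words in $d$ independent quaternion Gaussians with components of variance $1$, each occurring twice. The expectation is $4^{d-c}(-2)^{c-d+f}$. Here $f$ is the number of faces of the ribbon graph with a vertex for each word and an edge for each variable, an edge being twisted when both or neither of the two occurrences is conjugated. In our normalization this becomes $(-2)^{f-c(\sigma)-d}$.

Around a vertex, the corners alternate between pairs of $\fs$ and pairs of $\fe$. The $\fs$-corner lies on one side of an unbarred slot and on the opposite side of a barred slot. Every ribbon, twisted or not, therefore joins $\fs$-corners to $\fs$-corners. Hence $f=L(\fm,\fs)+L(\fm,\fe)$, and the scalar expectation is $\omega_4$.
\end{proof}

\begin{Remark}\label{rem:newton}
By \eqref{contraction}, the variable $\tau^{-r}|{\det\bM(\lambda,\mathbf u)}|^2$ lies in $[0,1]$. Expanding its $k$th power around $1$ gives, for all real $k\ge0$,
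\[
F_k=\tau^{rk}\sum_{j=0}^\infty\binom kj\sum_{l=0}^j(-1)^{j-l}\binom jl\tau^{-rl}F_l .
\]
When $r=2$, each $F_l$ on the right is given by \eqref{Fr2}.
\end{Remark}

\section{Evaluating the second and fourth moments for all $r$}\label{sec:four}

\begin{proof}[Proof of \eqref{F1}]
The quantity $|{\det\bM}|^2=\det\widehat\bM$ is a real quadratic form in each $u_i$. We may therefore replace $u_i$ by any random vector with the same second moments. Take a uniformly chosen coordinate vector times an independent uniform unit scalar. Let $\cA_a$ be the set of $i$ that choose the $a$th coordinate. Then $|{\det\bM}|=\prod_a|\Delta(\cA_a)|$ if all $|\cA_a|=n$, and it is zero otherwise.
\end{proof}

\begin{proof}[Proof of \eqref{F2}]
Put $\alpha=1+2/\beta$, and let $S(\lambda)$ be the double sum in \eqref{F2}. By \eqref{Fdef}, we must show that $E|{\det\bM(\lambda,\bX)}|^4=S(\lambda)$.

\emph{Step 1: averaging the rows.} Let $e_0=1,\dots,e_{\beta-1}$ be the standard real basis of $\FF$. Write $\bX_{ia}=\sum_\mu X_{ia\mu}e_\mu$, and set $E_\mu=\widehat e_\mu\oplus\widehat e_\mu$. Then $|{\det\bM}|^4$ is the determinant of the matrix obtained from $\bM$ by replacing each entry $q$ with the $4\times4$ block $\widehat q\oplus\widehat q$.

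Take the exterior algebra on $4N$ generators, grouped into four-component vectors $\psi_{a,j}$ with $a\in\lst r$ and $0\le j<n$. We call $a$ the color, and put $\psi_a(z)=\sum_jz^j\psi_{a,j}$. Our determinant is the coefficient of the top monomial in
\[
\prod_{i=1}^Nv_i^1v_i^2v_i^3v_i^4,\qquad v_i=\sum_{a,\mu}X_{ia\mu}E_\mu\psi_a(\lambda_i).
\]
Let $J_a(z)$ be the $4\times4$ skew-symmetric matrix with entries $\psi_a^c(z)\psi_a^d(z)$; these entries commute. By Wick's formula,
\[
E\big[v_i^1v_i^2v_i^3v_i^4\big]=\Pf\Big(\Pi\sum_aJ_a(\lambda_i)\Big),\qquad\text{where}\quad \Pi A=\frac1\beta\sum_{\mu=0}^{\beta-1}E_\mu AE_\mu^{\mathsf T}.
\]

The Pfaffian is a nondegenerate quadratic form on the six-dimensional space of skew-symmetric $4\times4$ matrices. The maps $A\mapsto E_\mu AE_\mu^{\mathsf T}$ form a group, because the $\pm e_\mu$ do. They preserve the Pfaffian, because $\det E_\mu=1$. Hence $\Pi$ is an orthogonal projection. For $\mu\ne0$ the eigenvalues of $E_\mu$ are $\mathrm i,\mathrm i,-\mathrm i,-\mathrm i$, so the corresponding map has trace $2$. The rank of $\Pi$ is thus $(6+2(\beta-1))/\beta=2\alpha$. Consequently
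\[
\Pf(\Pi A)=\sum_{\nu=1}^{2\alpha}Y_\nu(A)^2,
\]
with linear forms $Y_\nu$ that are orthonormal for the dual quadratic form.

\emph{Step 2: one color.} For row vectors $b,b'\in\CC^4$, the linear form $A\mapsto bAb'^{\mathsf T}$ takes the value $(b\psi_a(z))(b'\psi_a(z))$ at $J_a(z)$. So the top coefficient, in color $a$, of a product of $2n$ such values is the determinant in Lemma~\ref{lem:pf}. These forms span all linear forms. The pairing $q_{ij}$ between them is a fixed multiple of the bilinear form dual to the Pfaffian, as one sees on the coordinate forms $A\mapsto A^{cd}$. By multilinearity, the top coefficient of $\prod_{j=1}^{2n}Y_{\nu_j}(J_a(z_j))$ is a constant times
\begin{equation}\label{onecolor}
\sum_\fp\prod_{\{i,j\}\in\fp}\delta_{\nu_i,\nu_j}\prod_{\{e,e'\}\subset\fp}\Theta(e,e').
\end{equation}

\emph{Step 3: all colors.} Expand $\prod_i\sum_\nu Y_\nu\big(\sum_aJ_a(\lambda_i)\big)^2$. Each site $i$ contributes two factors, which we call half-sites, and each half-site receives a color. A term reaches top degree only if each color is used $2n$ times.

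Apply \eqref{onecolor} in each color. The result is a sum over perfect matchings $\fp$ of the $2N$ half-sites, together with colorings of the $N$ edges of $\fp$ that use each color $n$ times. Each two edges of the same color contribute a factor $\Theta$. The sum over the indices $\nu$ contributes $(2\alpha)^L$, where $L$ is the number of loops that $\fp$ forms through the sites.

These loops can be oriented in $2^L$ ways. A matching with oriented loops is the same as a permutation $\sigma\in S_N$, with edges $\{i,\sigma i\}$ and $c(\sigma)=L$, together with a choice of outgoing half-site at each site. Therefore $E|{\det\bM(\lambda,\bX)}|^4=C\,S(\lambda)$ with $C$ independent of $\lambda$.

\emph{Step 4: the constant.} Let $\lambda$ consist of $n$ distinct values $t_1,\dots,t_n$, each repeated $r$ times. Then $|{\det\bM}|$ is $|\Delta(t)|^r$ times a product of $n$ independent $r\times r$ Gaussian determinants. By Gram--Schmidt and \eqref{chi}, each of these has fourth moment
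\[
\kappa=\prod_{q=1}^rq\Big(q+\frac2\beta\Big)=r!\,\alpha(\alpha+1)\cdots(\alpha+r-1).
\]
In a nonzero term of $S(\lambda)$, the $n$ sets $\{\lambda_i,\lambda_{\sigma i}\}$ with $i\in\cA_a$ are disjoint, so each is a singleton. Thus $\sigma$ preserves the $n$ groups of equal values, and each $\cA_a$ meets each group once. Since $\sum_{\sigma\in S_r}\alpha^{c(\sigma)}=\alpha(\alpha+1)\cdots(\alpha+r-1)$, we get $S(\lambda)=\kappa^n\Delta(t)^{4r}$. Hence $C=1$.
\end{proof}

\section{Evaluating the even moments for $r=2$}\label{sec:even}

In this section $N=2n$, and $k\ge0$ and $m\ge2$ are integers. Let $y_1,\dots,y_N$ be independent and uniform on the unit sphere of $\R^m$, and set
\[
G_k^m(\lambda)=E\Big[\Pf\Big(\frac{1-y_i\cdot y_j}{\lambda_i-\lambda_j}\Big)^k\Big].
\]
The key step trades two powers of the Pfaffian for two dimensions of the sphere.

\begin{Proposition}\label{prop:rec}
We have $G_{k+2}^m=m^{-N}\,\cI_{m+k+1}\,G_k^{m+2}$.
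\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(b), given Proposition~\ref{prop:rec}]
Apply Lemma~\ref{lem:pf} with $z_i=\lambda_i$, taking $a_i,b_i$ to be the two rows of the complex representation of $u_i^\dag$. The determinant in the lemma is then $|{\det\bM(\lambda,\mathbf u)}|^2$, and $q_{ij}=1-|u_i^\dag u_j|^2$.

The Hopf map $(u',u'')\mapsto(|u'|^2-|u''|^2,\,2u'\overline{u''})$ sends $u_i$ to a uniform point $y_i$ on the unit sphere of $\R^{\beta+1}$. It satisfies $|u_i^\dag u_j|^2=\frac12(1+y_i\cdot y_j)$. Hence
\[
F_k=2^{-nk}\Delta(\lambda)^k\,G_k^{\beta+1}.
\]
Now apply Proposition~\ref{prop:rec} $\ell$ times. The subscript of $\cI$ equals $\beta+k$ at every step. Finally, $G_0^m=1$, and $G_1^m=\Pf\big(\frac1{\lambda_i-\lambda_j}\big)$ because the Pfaffian is affine in each $y_i$.
\end{proof}

\subsection{The moment as a correlation function}

We use the following standard facts about vertex superalgebras \cite{Kac}.
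\begin{itemize}
\item Fields whose modes close under brackets generate a universal vertex superalgebra. It has a PBW basis of ordered monomials in the creation modes, applied to the vacuum $\vac$.
\item Each state $v$ has a field $v(z)$, and the translation operator $\partial$ satisfies $(\partial v)(z)=v'(z)$.
\item If $Q$ is the residue of a field, then $[Q,v(z)]=(Qv)(z)$.
\end{itemize}
All brackets are superbrackets. Our algebras are graded by weight, and a mode with index $p$ lowers the weight by $p$.

We write $\langle v\rangle_N$ for the rational function whose expansion is the vacuum coefficient of $v(\lambda_1)\cdots v(\lambda_N)\vac$. It is preserved by graded homomorphisms. For free fields such coefficients are given by Wick's theorem.

Let $\cV_k^m$ be the universal vertex superalgebra generated by odd fields $\psi_a$ of weight $\frac12$ and even fields $J_{ab}=-J_{ba}$ of weight $1$. The fields depend linearly on the indices $a,b\in\CC^k$, and $(a,b)$ is the standard bilinear form. The $J$ commute with the $\psi$, and
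\begin{align}
[\psi_{a,p},\psi_{b,q}]&=(a,b)\,\delta_{p+q,0},\notag\\
[J_{ab,p},J_{cd,q}]&=\big((b,c)J_{ad}-(a,c)J_{bd}-(b,d)J_{ac}+(a,d)J_{bc}\big)_{p+q}\notag\\
&\quad+mp\,\delta_{p+q,0}\big((a,d)(b,c)-(a,c)(b,d)\big).\label{so}
\end{align}
Modes with $p\ge0$ annihilate $\vac$. Indices $1,\dots,k$ stand for the standard basis vectors. We also put $D_{ab}=J_{ab}+{:}\psi_a\psi_b{:}$.

Adjoin odd constants $\theta^1,\dots,\theta^k$, and set
\[
\Psi=\sum_a\theta^a\psi_{a,-1/2},\qquad \bJ_p=\frac12\sum_{a,b}\theta^a\theta^bJ_{ab,p},\qquad \bJ=\bJ_{-1},
\]
\[
f_m(x)=\sum_{j\ge0}\frac{x^j}{j!\,m(m+2)\cdots(m+2j-2)}.
\]
Comparing coefficients shows that
\begin{equation}\label{ode}
f_m'=f_{m+2}/m,\qquad 2xf_m''+mf_m'=f_m.
\end{equation}
Define $\phi_k^m\in\cV_k^m$ by letting $\theta^1\cdots\theta^k\phi_k^m$ be the part of $f_m(\bJ)e^\Psi\vac$ of top degree in $\theta$.

\begin{Lemma}\label{lem:phi}
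We have $\langle\phi_k^m\rangle_N=(-1)^{n\binom k2}G_k^m$. Moreover, $D_{ab,p}\,\phi_k^m=0$ for all $a,b$ and all $p\ge0$.
\end{Lemma}

\begin{proof}
Take $m$ further independent copies $\chi^1,\dots,\chi^m$ of the fermions $\psi$. The assignment $J_{ab}\mapsto\sum_j{:}\chi_a^j\chi_b^j{:}$ respects \eqref{so}, so it defines a graded homomorphism.

The elements $X_p^j=\sum_a\theta^a\chi_{a,p}^j$ all commute, and $\bJ$ is mapped to $-\frac12\sum_{j,p}X_p^jX_{-1-p}^j$. With $X=X_{-1/2}$, the vector $f_m(\bJ)e^\Psi\vac$ is therefore mapped to
\[
f_m\big({-\tfrac12}X\cdot X\big)e^\Psi\vac=E\,e^{\Psi+\mathrm i\,y\cdot X}\vac,
\]
where $y$ is uniform on the unit sphere of $\R^m$. So the field of $\phi_k^m$ is mapped to $\pm E\,\varphi_1^y(z)\cdots\varphi_k^y(z)$, where $\varphi_a^y=\psi_a+\mathrm i\,y\cdot\chi_a$.

The two-point function of $\varphi_a^y(z)$ and $\varphi_b^{y'}(z')$ is $\delta_{ab}(1-y\cdot y')/(z-z')$. Sorting the $Nk$ fermions by their index $a$ costs the sign $(-1)^{\binom N2\binom k2}=(-1)^{n\binom k2}$. Wick's theorem then gives one Pfaffian for each $a$, which proves the first claim.

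The operators $D_{ab,0}$ generate rotations of the indices. The vector $f_m(\bJ)e^\Psi\vac$ is invariant when the $\theta^a$ are rotated at the same time, and $\theta^1\cdots\theta^k$ is invariant. This settles the case $p=0$.

Now let $p\ge1$, and put $Y_a=\sum_d\theta^dJ_{ad}$. From \eqref{so},
\[
[J_{ab,p},\bJ]=\theta^bY_{a,p-1}-\theta^aY_{b,p-1}-m\,\delta_{p,1}\theta^a\theta^b,\qquad
[[J_{ab,p},\bJ],\bJ]=-4\theta^a\theta^b\bJ_{p-2},
\]
and $\bJ_{p-2}$ commutes with $\bJ$. Using \eqref{ode}, we find
\[
J_{ab,p}f_m(\bJ)\vac=-\delta_{p,1}\theta^a\theta^b\big(mf_m'(\bJ)+2\bJ f_m''(\bJ)\big)\vac=-\delta_{p,1}\theta^a\theta^bf_m(\bJ)\vac.
\]
On the other hand, $[\psi_{a,1/2},\Psi]=-\theta^a$ gives $({:}\psi_a\psi_b{:})_p\,e^\Psi\vac=\delta_{p,1}\theta^a\theta^be^\Psi\vac$. The two contributions cancel.
\end{proof}

\subsection{Removing two indices}

We now work in $\cV_{k+2}^m$. Replace the last two basis vectors by $e_\pm=(e_{k+1}\pm\mathrm ie_{k+2})/\sqrt2$, so that $(e_\pm,e_\pm)=0$ and $(e_+,e_-)=1$. From here on $a,b\in\lst k$, and $D_a=D_{+a}$. By \eqref{so}, all modes of the fields $D_a$ commute with each other.

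Let $\mathcal B$ be the tensor product of three factors:
\begin{itemize}
\item $\cV_k^{m+2}$, whose currents we write as $\hat J_{ab}$;
\item the fermions $\psi_+,\psi_-$;
\item a free boson $\hat H$ with $[\hat H_p,\hat H_q]=(m+k)p\,\delta_{p+q,0}$.
\end{itemize}

\begin{Lemma}\label{lem:red}
There is a linear map $\rho\colon\cV_{k+2}^m\to\mathcal B$ with the following properties.
\begin{itemize}
\item[(i)] $\rho(D_{a,-1}v)=0$ for all $v$.
\item[(ii)] Let $v$ be a product of negative modes of $J_{ab}$, $J_{+-}$ and $J_{-a}$, applied to a state built from fermions only. If some $J_{-a}$ occurs, then $\rho(v)=0$. Otherwise $\rho(v)$ is the same expression with $\hat J_{ab},\hat H$ in place of $J_{ab},J_{+-}$.
\item[(iii)] If $\phi$ has definite parity and $D_{a,p}\phi=0$ for all $a$ and all $p\ge0$, then $\langle\phi\rangle_N=\langle\rho(\phi)\rangle_N$.
\end{itemize}
\end{Lemma}

\begin{proof}
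\emph{The complex.} Let $\cC$ be $\cV_{k+2}^m$ tensored with odd ghost fields $\eta_a,\xi_a$. These have weights $1,0$ and ghost numbers $-1,1$, and they satisfy $[\eta_{a,p},\xi_{b,q}]=\delta_{ab}\delta_{p+q,0}$. The creation modes are $\eta_{a,p}$ for $p\le-1$ and $\xi_{a,q}$ for $q\le0$. The vacuum spans the subspace of weight $0$ and ghost number $0$.

Let $Q=\sum_{a,p}\xi_{a,-p}D_{a,p}$, the residue of the field $\sum_a\xi_aD_a$. Then $Q^2=0$, $[Q,\eta_{a,p}]=D_{a,p}$ and $[Q,D_{a,p}]=0$. Define
\[
\hat J_{ab}=J_{ab}+{:}\eta_a\xi_b{:}-{:}\eta_b\xi_a{:},\qquad \hat H=J_{+-}+\sum_a{:}\eta_a\xi_a{:}.
\]
The bilinears ${:}\eta_a\xi_b{:}$ are $\mathfrak{gl}_k$ currents of level one. So the $\hat J_{ab}$ satisfy \eqref{so} with $m+2$ in place of $m$, and $\hat H$ commutes with them and has level $m+k$. Brackets with $\hat J_{ab}$ and $\hat H$ preserve each of the three families $J_{-a}$, $\xi_a$ and $\eta_a$. The $J_{-a}$ commute among themselves.

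Let $\cC_-$ be the subalgebra generated by the fields $J_{-a},\hat J_{ab},\hat H,\xi_a$ and all the $\psi$. It is stable under $Q$, because \eqref{so} gives
\begin{gather*}
Q\xi_a=Q\psi_+=0,\qquad Q\psi_a=\xi_a\psi_+,\qquad Q\psi_-=-\sum_a\xi_a\psi_a,\qquad Q\hat H=\sum_a\xi_a\psi_+\psi_a,\\
Q\hat J_{ab}=\xi_b\psi_+\psi_a-\xi_a\psi_+\psi_b,\qquad QJ_{-a}=-\sum_b\xi_b\hat J_{ba}-\xi_a\hat H-m\,\partial\xi_a .
\end{gather*}
In the last formula the cubic ghost terms cancel, since $\xi_b\xi_b=0$ and $\xi_b\eta_b\xi_a+\xi_a\eta_b\xi_b=0$.

\emph{The splitting.} Consider the ordered monomials in the creation modes of $\eta$, $D$, $J_-$, $\hat J$, $\hat H$, $\psi$, $\xi$, in this order. Each agrees with a standard PBW monomial up to terms with fewer modes of $J$. Hence they form a basis of $\cC$.

It follows that $\cC_-$ is the universal algebra on its generators. It also follows that $\cC=\mathcal K\otimes\cC_-$ as complexes, where $\mathcal K$ is the free supercommutative algebra on $\eta_{a,-p}$ and $D_{a,-p}$, $p\ge1$. The differential of $\mathcal K$ sends $\eta$ to $D$, so $\mathcal K$ is a Koszul complex and its part of positive degree is acyclic. Thus
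\[
\cC=\cC_-\oplus\cN,\qquad \cN=\sum_{a,\,p\ge1}\big(\eta_{a,-p}\,\cC+D_{a,-p}\,\cC\big).
\]
Both summands are stable under $Q$ and graded by ghost number, and $\cN$ is acyclic.

The part $\cC_-^0$ of ghost number zero is the universal algebra generated by $J_-,\hat J,\hat H,\psi$. The modes of $J_-$ span an ideal in the Lie superalgebra of modes. So setting $J_-=0$ is a graded homomorphism $\cC_-^0\to\mathcal B$. We define $\rho$ as the projection along $\cN$, followed by this homomorphism.

\emph{The three properties.} Property (i) is immediate.

For (ii), let $\cN_\eta=\sum_{a,\,p\ge1}\eta_{a,-p}\,\cC\subset\cN$. This space is preserved by the negative modes of $\hat J$, $\hat H$ and $J_-$. A negative mode of a ghost bilinear sends any ghost-free state into $\cN_\eta$. By induction on the number of modes, $v$ is congruent modulo $\cN_\eta$ to its hatted version, which lies in $\cC_-^0$. This gives (ii).

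For (iii), the hypothesis says that $Q\phi=0$. Since $\cN$ is acyclic, $\phi=\phi'+Qv$ with $\phi'\in\cC_-^0$, $Q\phi'=0$ and $Qv\in\cN$. The fields of $\phi$ and $\phi'$ supercommute with $Q$, and they differ by $[Q,v(z)]$. Replacing one factor at a time shows that
\[
\phi(\lambda_1)\cdots\phi(\lambda_N)\vac-\phi'(\lambda_1)\cdots\phi'(\lambda_N)\vac
\]
has all its coefficients in the image of $Q$. Such vectors have no vacuum component, because there is no state of weight $0$ and ghost number $-1$. Hence $\langle\phi\rangle_N=\langle\phi'\rangle_N=\langle\rho(\phi)\rangle_N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rec}}

We compute $\rho(\phi_{k+2}^m)$. Define $\theta^\pm$ by $\theta^{k+1}e_{k+1}+\theta^{k+2}e_{k+2}=\theta^+e_++\theta^-e_-$. Then $\theta^{k+1}\theta^{k+2}=-\mathrm i\,\theta^+\theta^-$. Abbreviating $\psi_{\pm,-1/2}$ to $\psi_\pm$, we have
\[
\Psi=\Xi+\theta^+\psi_++\theta^-\psi_-,\qquad \bJ=\bL+\theta^+\bU_++\theta^-\bU_-+\theta^+\theta^-H,
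\]
where $\Xi=\Xi_{-1/2}$, $\bL=\bL_{-1}$, $H=J_{+-,-1}$ and
\[
\Xi_p=\sum_a\theta^a\psi_{a,p},\qquad \bL_p=\frac12\sum_{a,b}\theta^a\theta^bJ_{ab,p},\qquad \bU_\pm=\sum_a\theta^aJ_{\pm a,-1}.
\]
By \eqref{so}, $\bL$ commutes with $\bU_\pm$, $H$ and $\bL_{-2}$, and $\bU_+\bU_-+\bU_-\bU_+=-2\bL_{-2}$.

Write $f,f',f''$ for $f_m$ and its derivatives evaluated at $\bL$. Then
\begin{align*}
f_m(\bJ)&=f+f'\,(\theta^+\bU_++\theta^-\bU_-+\theta^+\theta^-H)-\theta^+\theta^-f''\,(\bU_+\bU_-+\bL_{-2}),\\
e^\Psi&=(1+\theta^+\psi_++\theta^-\psi_--\theta^+\theta^-\psi_+\psi_-)\,e^\Xi .
\end{align*}
So the coefficient of $\theta^+\theta^-$ in $f_m(\bJ)e^\Psi\vac$ is
\begin{equation}\label{coef}
\big(f'H-f\psi_+\psi_--f''\bL_{-2}-\bU_+f'\psi_--\bU_+f''\bU_-+f'\bU_-\psi_+\big)e^\Xi\vac .
\end{equation}

By Lemma~\ref{lem:red}(i), under $\rho$ a leftmost factor $\bU_+$ may be replaced by
\[
-\sum_a\theta^a({:}\psi_+\psi_a{:})_{-1}=\sum_p\psi_{+,p}\,\Xi_{-1-p}.
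\]
After this replacement, the two terms containing $\bU_-$ vanish by Lemma~\ref{lem:red}(ii). The $\Xi_p$ commute with each other, so
\[
\sum_p\psi_{+,p}\,\Xi_{-1-p}\,\psi_-e^\Xi\vac=(\psi_+\psi_-\Xi+\Xi_{-3/2})\,e^\Xi\vac .
\]
With $\bL$ now built from the $\hat J_{ab}$, the image of \eqref{coef} under $\rho$ is therefore
\begin{equation}\label{image}
\big(\hat H_{-1}f'-\psi_+\psi_-(f+f'\Xi)-f''\bL_{-2}-f'\Xi_{-3/2}\big)e^\Xi\vac .
\end{equation}

Put $\Omega=f'e^\Xi\vac=m^{-1}f_{m+2}(\bL)e^\Xi\vac$. The last two terms of \eqref{image} add up to $-\partial\Omega$. By \eqref{ode},
\[
(f+f'\Xi)e^\Xi\vac=(mf'+2\bL f''+\Xi f')e^\Xi\vac=(m+\deg_\theta)\,\Omega,
\]
where $\deg_\theta$ multiplies each term by its degree in $\theta$. Taking the part of degree $k$ gives
\[
\rho(\phi_{k+2}^m)=\frac{\mathrm i}m\,(h_{-1}-\partial)\,\phi_k^{m+2},\qquad h=\hat H-(m+k)\,{:}\psi_+\psi_-{:}.
\]

The field $h$ is a free boson that lives in the tensor factors of $\mathcal B$ other than $\cV_k^{m+2}$. Its level is $(m+k)+(m+k)^2=g(g-1)$, where $g=m+k+1$. By Wick's theorem, the vacuum coefficient of $\prod_{i\in I}h(\lambda_i)$ is the sum, over perfect matchings of $I$, of $\prod g(g-1)/(\lambda_i-\lambda_j)^2$.

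Expand the product of the $N$ factors $h(\lambda_i)-\partial/\partial\lambda_i$. Only terms with an even number of derivatives survive, and they add up to the operator \eqref{Idef}. Lemmas~\ref{lem:phi} and~\ref{lem:red}(iii) now give
\[
(-1)^{n\binom{k+2}2}G_{k+2}^m=(-1)^n\,m^{-N}\,(-1)^{n\binom k2}\,\cI_g\,G_k^{m+2}.
\]
The signs cancel, since $\binom{k+2}2-\binom k2$ is odd. \qed

\section{Evaluating the real moments for $r=2$ and $\beta=1$}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(c)]
Write $u_i=(\cos\vartheta_i,\sin\vartheta_i)^{\mathsf T}$. The quantity $\delta(\vartheta)=|{\det\bM(\lambda,\mathbf u)}|$ depends only on $\vartheta\in(\R/\pi\mathbb Z)^{2n}$. It is nonzero almost everywhere, and $F_{s/2}=\pi^{-2n}\int\delta^s\,d\vartheta$.

We parametrize $\vartheta$ by a monic complex polynomial $q(z)=\prod_{a=1}^n(z-\zeta_a)$, through $\vartheta_i=\arg q(\lambda_i)$ modulo $\pi$. Given $\vartheta$, the conditions
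\begin{equation}\label{interp}
\im\big(e^{-\mathrm i\vartheta_i}q(\lambda_i)\big)=0,\qquad 1\le i\le2n,
\end{equation}
are $2n$ real linear equations for the $2n$ real coefficients of $q$. Their determinant is $\pm\delta(\vartheta)$, so for almost every $\vartheta$ there is exactly one solution.

The set of $\vartheta$ for which a solution vanishes at exactly $j\ge1$ of the points $\lambda_i$ is null. Indeed, it is covered by smooth images of manifolds of dimension $2(n-j)+j<2n$. So $q\mapsto\vartheta$ is a bijection from $\{q:\ q(\lambda_i)\ne0\text{ for all }i,\ \delta\ne0\}$ onto a set of full measure.

Since $d\vartheta_i=\im\big(dq(\lambda_i)/q(\lambda_i)\big)$, the Jacobian of this bijection with respect to the coefficients is $\delta/\prod_i|q(\lambda_i)|$. The map from the roots to the coefficients is $n!$-to-one, with real Jacobian $|\Delta(\zeta)|^2$. Hence
\begin{equation}\label{cov}
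F_{s/2}=\frac1{\pi^{2n}\,n!}\int_{\CC^n}\frac{\delta^{s+1}\,|\Delta(\zeta)|^2}{\prod_i|q(\lambda_i)|}\prod_ad^2\zeta_a .
\end{equation}

It remains to express $\delta$ in terms of $\zeta$. Let $\bar q(z)=\prod_a(z-\bar\zeta_a)$. Pass from the columns $\lambda_i^j\cos\vartheta_i$, $\lambda_i^j\sin\vartheta_i$ to the columns $\lambda_i^je^{\pm\mathrm i\vartheta_i}$, and use $e^{\mathrm i\vartheta_i}=\pm q(\lambda_i)/|q(\lambda_i)|$. This gives
\[
\delta=\frac{\big|\det\big[\lambda_i^jq(\lambda_i),\ \lambda_i^j\bar q(\lambda_i)\big]_{1\le i\le 2n,\ 0\le j<n}\big|}{2^n\prod_i|q(\lambda_i)|}.
\]
The polynomials $z^jq$ and $z^j\bar q$ have degree less than $2n$. So the matrix in the numerator is the Vandermonde matrix of $\lambda$ times the Sylvester matrix of $q$ and $\bar q$. Therefore
\[
\delta=2^{-n}|\Delta(\lambda)|\,\frac{\prod_{a,b}|\zeta_a-\bar\zeta_b|}{\prod_{i,a}|\lambda_i-\zeta_a|},
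\]
and substituting this into \eqref{cov} proves \eqref{gas}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACL} Arakawa T., Creutzig T., Linshaw A.R., $W$-algebras as coset vertex algebras, \emph{Invent. Math.} \textbf{218} (2019), 145--195.
\bibitem{BV} Bloemendal A., Vir\'ag B., Limits of spiked random matrices II, \emph{Ann. Probab.} \textbf{44} (2016), 2726--2769.
\bibitem{dBT} de Boer J., Tjin T., The relation between quantum $W$ algebras and Lie algebras, \emph{Comm. Math. Phys.} \textbf{160} (1994), 317--332.
\bibitem{BP} Bryc W., Pierce V., Duality of real and quaternionic random matrices, \emph{Electron. J. Probab.} \textbf{14} (2009), 452--476, arXiv:0806.3695.
\bibitem{CGT} Cappelli A., Georgiev L.S., Todorov I.T., Parafermion Hall states from coset projections of abelian conformal theories, \emph{Nuclear Phys. B} \textbf{599} (2001), 499--530.
\bibitem{CL} Creutzig T., Linshaw A.R., Trialities of orthosymplectic $W$-algebras, \emph{Adv. Math.} \textbf{409} (2022), 108678.
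\bibitem{DE} Dumitriu I., Edelman A., Matrix models for beta ensembles, \emph{J. Math. Phys.} \textbf{43} (2002), 5830--5847.
\bibitem{ERS} Estienne B., Regnault N., Santachiara R., Clustering properties, Jack polynomials and unitary conformal field theories, \emph{Nuclear Phys. B} \textbf{824} (2010), 539--562, arXiv:0904.3702.
\bibitem{For} Forrester P.J., \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{IOTZ} Ishikawa M., Okada S., Tagawa H., Zeng J., Generalizations of Cauchy's determinant and Schur's Pfaffian, \emph{Adv. in Appl. Math.} \textbf{36} (2006), 251--287, arXiv:math/0411280.
\bibitem{Kac} Kac V., \emph{Vertex algebras for beginners}, 2nd ed., American Mathematical Society, 1998.
\bibitem{KW} Kac V., Wakimoto M., Quantum reduction and representation theory of superconformal algebras, \emph{Adv. Math.} \textbf{185} (2004), 400--458.
\bibitem{LF} Lukyanov S.L., Fateev V.A., Additional symmetries and exactly soluble models in two-dimensional conformal field theory, \emph{Soviet Sci. Rev. A Phys.} \textbf{15} (1990), 1--117.
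\bibitem{OS} Oshima T., Sekiguchi H., Commuting families of differential operators invariant under the action of a Weyl group, \emph{J. Math. Sci. Univ. Tokyo} \textbf{2} (1995), 1--75.
\bibitem{RRz} Read N., Rezayi E., Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level, \emph{Phys. Rev. B} \textbf{59} (1999), 8084--8092.
\bibitem{RV} Rider B., Valk\'o B., Solvable families of random block tridiagonal matrices, \emph{SIGMA} \textbf{22} (2026), 049, 34 pages, arXiv:2412.04579.
\bibitem{Sim} Simon S.H., Correlators of $N=1$ superconformal currents, \emph{J. Phys. A} \textbf{42} (2009), 055402.
\bibitem{Tro} Trotter H.F., Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H o, \emph{Adv. Math.} \textbf{54} (1984), 67--82.
\bibitem{VJ} Vere-Jones D., A generalization of permanents and determinants, \emph{Linear Algebra Appl.} \textbf{111} (1988), 119--124.
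\end{thebibliography}

\end{document}
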